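\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jx}{\langle\xi\rangle}

\begin{document}

\title{Sharp decay rates for two dimensional difference wave operators with a potential.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation on $Z^2$ with a real potential whose twelfth absolute moment is finite. No spectral assumptions are made. We determine the exponents in the local large time asymptotics, and the exact order of the $l^1\to l^\infty$ norm of the propagator on the continuous spectrum. This order is $t^{-2/3}$, as for the free equation, unless an end of the spectrum carries a $p$-wave resonance. In that case it is $t/\log t$ or $1/\log t$. Under the same necessary and sufficient condition, the Klein--Gordon and Schr\"odinger equations keep their free rates $t^{-3/4}$ and $t^{-2/3}$.
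\end{abstract}

\textbf{I. Introduction. }Let $H_0=-\Delta$ and $H=H_0+q$ act in $l^2(Z^2)$, where
$$\Delta u(\xi)=\sum_{|\xi'-\xi|=1}u(\xi')-4u(\xi).$$
Throughout the paper the potential is real and
\begin{equation}
\sum_{\xi\in Z^2}\jx^{12}|q(\xi)|<\infty,\qquad \jx=1+|\xi|. \label{q}
\end{equation}
We make no claim that the exponent $12$ is optimal. It will be shown that $H$ has finitely many eigenvalues $E_j$. Let $P_{(j)}$ be their eigenprojections and $P_c=1-\sum P_{(j)}$. The solution of the problem
$$v_{tt}=\Delta v-qv,\qquad v|_{t=0}=0,\quad v_t|_{t=0}=f$$
is
$$v=\sum_j\frac{\sin t\sqrt{E_j}}{\sqrt{E_j}}P_{(j)}f+K(t)f,\qquad K(t)=\frac{\sin t\sqrt H}{\sqrt H}P_c .$$
Our subject is the behavior of $K(t)$ as $t\to\infty$.

Islami and Vainberg \cite{IV} considered finitely supported $q$ and $f$, with $\xi$ in a fixed bounded set. They expanded $K(t)f$ into three terms, produced by the thresholds $\lambda_s=k_s^2=4s$, $s=0,1,2$. Each term is governed by the leading singularity $(k-k_s)^{\alpha_s}\log^{\beta_s}(k-k_s)$ of $(H-k^2)^{-1}P_c$. The integers $\alpha_s,\beta_s$ were shown to satisfy some inequalities, but were not determined. Komech, Kopylova and Vainberg \cite{KKV} proved decay in weighted $l^2$ spaces for the Schr\"odinger and Klein--Gordon equations, assuming that the truncated resolvent is bounded at the thresholds. On $Z^3$, weighted estimates with singular thresholds were obtained recently by Chen, Huang and Yao \cite{CHY}.

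Estimates uniform in $\xi$ have different rates, since they are governed by caustics. For $q=0$ the sharp $l^1\to l^\infty$ rates on $Z^2$ are $t^{-2/3}$ for the wave equation \cite{Sz}, $t^{-2/3}$ for the Schr\"odinger equation \cite{SK}, and $t^{-3/4}$ for the Klein--Gordon equation \cite{BG,CI}. With a potential, uniform estimates are known on $Z$ (see \cite{EKT} and references there) and on $R^2$ \cite{Sg,EG}. We know of no earlier proof of the sharp rates on $Z^2$ with a decaying potential, even a generic finitely supported one.

We solve both the local and the uniform problem for all potentials (\ref{q}). The answer is stated in terms of solutions of $Hu=\lambda_su$. Let $\cE_s$ be the space of solutions of $H_0e=\lambda_se$ which have period $2$ in each variable:
$$\cE_0=\text{span}\{1\},\qquad \cE_1=\text{span}\{(-1)^{\xi_1},(-1)^{\xi_2}\},\qquad \cE_2=\text{span}\{J\},\quad J=(-1)^{\xi_1+\xi_2}.$$
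For $s=0,2$, let $\cZ_s$ be the space of bounded solutions of $Hu=\lambda_su$. Let $\cZ_1$ be the space of solutions of $Hu=4u$ which belong to $\cE_1+l^1$. We say that $\lambda_s$ has
\begin{itemize}
\item \emph{type} 0 if $\cZ_s\subset l^1$ (for instance, if $\cZ_s=\{0\}$);
\item \emph{type} 2 if some $u\in\cZ_s$ tends to zero at infinity and is not in $l^2$ (a $p$-wave resonance);
\item \emph{type} 1 otherwise.
\end{itemize}
Thus $\lambda_1=4$ cannot have type 2. We show that $(\alpha_s,\beta_s)=(0,-1)$ for type 0 and $(\alpha_s,\beta_s)=(0,1)$ for type 1. For type 2, $(\alpha_0,\beta_0)=(-2,-1)$ and $(\alpha_2,\beta_2)=(-1,-1)$. The corresponding terms of the local asymptotics have orders $t^{-1}\log^{-2}t$, $t^{-1}$, $t/\log t$ and $1/\log t$ (Theorem \ref{tloc}).

The main result is Theorem \ref{tmain}. It says in particular that
$$\|K(t)\|_{l^1\to l^\infty}\asymp t^{-2/3}\qquad\text{if and only if neither $0$ nor $8$ has type 2.}$$
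Eigenvalues at the thresholds, other embedded eigenvalues, and all other resonances are allowed. Here $\asymp$ denotes a two-sided estimate with positive constants.

The proof has three steps. In section II we describe the free Green's function uniformly in the lattice point and in the energy, up to the thresholds. In section III we study the perturbed resolvent. That section adapts the inversion scheme known in $R^2$ \cite{BGD,JN}, and the classical argument of division by the symbol, which Nomura and Taira \cite{NT} applied at interior thresholds in dimensions $d\ge3$. In section IV we multiply these objects in a Wiener type algebra attached to each dyadic energy interval. The combination of the Wiener algebra with van der Corput's lemma was used on $Z$ in \cite{EKT}.

\medskip
\textbf{II. The unperturbed problem. }Put $\varphi(\sigma)=4-2\cos\sigma_1-2\cos\sigma_2$, $\hat h(\sigma)=\sum h(\xi)e^{-i\sigma\xi}$, and
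$$G(\lambda,\xi)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{e^{i\sigma\xi}}{\varphi(\sigma)-\lambda}\,d\sigma .$$
The variable $\lambda$ ranges over a bounded part of the half plane $\im\lambda\ge0$, and real values are limits from above. We often omit $\lambda$, and we use the same letter for $G$ and for convolution with $G$. The same applies to the coefficients in (\ref{exp}) below.

Let $\kappa$ be the distance from $\lambda$ to $\{0,4,8\}$ and $L=1+|\log\kappa|$. We write $F=O_2(x)$ if $|\partial_\lambda^jF|\le C\kappa^{-j}|x|$ for $j=0,1,2$. Near $\lambda_s$ we put $z=\lambda-\lambda_s$ and $\ell=\ell_s$, where
$$\ell_0=-\frac1{4\pi}\log(-z),\qquad \ell_1=-\frac i{4\pi}\log(-iz),\qquad \ell_2=\frac1{4\pi}\log z .$$
The pairing $(f,g)=\sum f(\xi)g(\xi)$ is bilinear, and $f\otimes g$ is the kernel $f(\xi)g(\eta)$. For $e,\tilde e\in\cE_s$, let $[e,\tilde e]$ be the mean value of $e\tilde e$. Sums $\sum_e$ run over a real basis of $\cE_s$ orthonormal for this form. The identity
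\begin{equation}
J(H_0+q)J=8-(H_0-q) \label{sym}
\end{equation}
exchanges the two ends of the spectrum. It gives $G(8-\lambda,\xi)=-J\,\overline{G(\lambda,\xi)}$ for real $\lambda$.

For $\lambda\in(0,4)\cup(4,8)$ and $\xi\ne0$, put
$$c=1-\lambda/4,\qquad m=|\xi_1|+|\xi_2|,\qquad n=\big||\xi_1|-|\xi_2|\big|,$$
and define $\tau=\tau(\lambda,\xi)>0$ by
\begin{equation}
(m^2+n^2)y+m^2n^2y^2/c^2=1-c^2,\qquad y=(4\tau)^{-2}. \label{tau}
\end{equation}
This is the time in which a classical particle with Hamiltonian $\varphi$ and energy $\lambda$ travels from $0$ to $\xi$. Let $\rho=\kappa\tau$, and let $\rho=0$ for $\xi=0$. By (\ref{tau}),
\begin{equation}
\rho\asymp\sqrt\kappa\,m\ \ \text{ if }|c|\ge\tfrac12,\qquad \rho\asymp\kappa m+\sqrt{\kappa mn}\ \ \text{ if }|c|\le\tfrac12. \label{rho}
\end{equation}
Let $\iota_1,\iota_2$ be the coordinate vectors and $D_jF(\xi)=F(\xi+\iota_j)-F(\xi-\iota_j)$. We denote by $\nabla^j$ any product of $j$ differences of the form $F(\xi\pm\iota_i)-F(\xi)$.

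\begin{theorem}\label{tG}
The following estimates are uniform in $\xi$ and $\lambda$.

1) $|G|\le CL$, $|D_jG|\le1$, and $\partial_\lambda D_jG=-\xi_jG$. Outside any neighborhood of the thresholds, $|\partial_\lambda^jG|\le C_j\jx^j$. Near $\lambda_s$,
\begin{equation}
G=\sum_{j=0}^2z^j(\ell U_j+V_j)+\jx^6O_2(z^3L),\qquad U_0=\sum_ee\otimes e, \label{exp}
\end{equation}
where $U_j(\xi),V_j(\xi)=O(\jx^6)$.

2) If $\lambda\in(0,4)\cup(4,8)$ and $\xi\neq0$, then
\begin{equation}
|G|+\kappa|(\partial_\lambda-i\tau)G|\le C\min(L,\ \rho^{-1/2}+\rho^{-1}). \label{far}
\end{equation}

3) If $0<\lambda\le1$, $\rho\ge1$, $m\ge4$ and $j=1,2$, then
\begin{equation}
|\nabla^jG|+\kappa|(\partial_\lambda-i\tau)\nabla^jG|\le C\kappa^{j/2}\rho^{-1/2}. \label{fard}
\end{equation}
\end{theorem}

The proof uses an integral representation and two lemmas. By symmetry we may take $\xi_1\ge\xi_2\ge0$. Put $\sigma_1=a+b$, $\sigma_2=a-b$. Then $\varphi-\lambda=4(c-\cos a\cos b)$ and $\sigma\xi=\phi:=ma+nb$. Let $f_j(a,b)$ be the multiplier of $\nabla^j$, with $f_0=1$. Integration in $a$ by residues gives, for $m\ge j$,
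\begin{equation}
\nabla^jG=\frac i{4\pi}\int_\gamma f_je^{i\phi}\,du,\qquad du=\frac{db}{\sin a\cos b}=-\frac{da}{\cos a\sin b}. \label{rep}
\end{equation}
Here $\gamma$ is the path $-\pi/2<b<\pi/2$, $\im a\ge0$, on the complex curve $\cos a\cos b=c$.

Let $0<\lambda<4$ and $\xi\ne0$. Then $\gamma$ consists of a real arc, on which $0\le a<\pi/2$, and two tails, on which $a=ir$, $0<r<\infty$. Introduce
$$X=\tan a,\qquad Y=\tan b,\qquad \theta=4c\tau,\qquad X_*=m/\theta,\qquad Y_*=n/\theta .$$
The equation of the curve and (\ref{tau}) become
\begin{equation}
(1+X^2)(1+Y^2)=c^{-2}=(1+X_*^2)(1+Y_*^2). \label{curve}
\end{equation}
Let $p=XY$, $p_*=X_*Y_*$, $\delta X=X-X_*$, and define $\delta Y,\delta p$ similarly. Put
$$W=XY_*-YX_*=Y_*\delta X-X_*\delta Y=Y\delta X-X\delta Y,\qquad \nu=X_*(1+X_*^2)^{-1/2}.$$
Since $X_*\ge Y_*$, we have $1-c\le\nu^2\le1-c^2$. Hence $\kappa\asymp c\nu^2$ and $\rho\asymp\theta\nu^2\le m\nu$. A dot will denote $d/du$. Then $\dot a=-cY$, $\dot b=cX$, and
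\begin{equation}
\dot\phi=c\theta W,\qquad \ddot\phi=-\theta\Big(\frac{XX_*}{1+X^2}+\frac{YY_*}{1+Y^2}\Big). \label{dphi}
\end{equation}

\begin{lemma}\label{lW}
On $\gamma$ we have $\nu(|\delta X|+|\delta Y|+|\delta p|)\le C|W|$ and $\nu^2|p\,\delta X\,\delta Y|\le C|W|^2$. On the real arc,
\begin{equation}
(\nu+Y_*)|\delta X|\le3|W|,\qquad X_*|\delta Y|\le2|W|. \label{real}
\end{equation}
\end{lemma}

\textbf{Proof.} Note that $\nu\le\min(1,X_*)$. First let $X,Y\ge0$. Then $\delta X\,\delta Y\le0$, so
$$|W|=Y_*|\delta X|+X_*|\delta Y|=Y|\delta X|+X|\delta Y|.$$
Thus $4|p\,\delta X\,\delta Y|\le W^2$. Also $|\delta p|\le|W|$, because $2\delta p=(Y+Y_*)\delta X+(X+X_*)\delta Y$. If $\max(Y,Y_*)\ge\nu$, then $\nu|\delta X|\le|W|$. Otherwise we use the identity $(X^2-X_*^2)(1+Y^2)=(Y_*^2-Y^2)(1+X_*^2)$, which gives $\nu|\delta X|\le2X_*|\delta Y|\le2|W|$.

Next let $X\ge0>Y$, so that $W=XY_*+|Y|X_*$. Replacing $Y$ by $|Y|$ does not increase $|W|$. Hence the bound for $\delta X$ persists, and $||p|-p_*|\le W$. Either $X\ge X_*$ or $|Y|\ge Y_*$, so $p_*\le W$. Consequently
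$$X_*|\delta Y|\le2W,\qquad |p|\le2W,\qquad |\delta X\,\delta Y|\le|p|+p_*+W\le4W.$$

On the tails, $X=i\tanh r$ and $1+Y^2=c^{-2}\cosh^2r$. Therefore $|X|\le1$, $|Y|\ge\max(|X|,X_*,Y_*)$ and $|W|\ge X_*|Y|$. It follows that $|\delta X|,|\delta Y|,|p|\le2|Y|$, $p_*\le|W|$, and $|p\,\delta X\,\delta Y|\le2(1+X_*)Y^2$. These bounds imply the lemma.

\smallskip
We shall use van der Corput's estimates \cite[Ch.~VIII]{St}. The integral of $e^{i\phi}$ over an interval is $O(x^{-1})$ if $\dot\phi$ is monotone and $|\dot\phi|\ge x$, and it is $O(x^{-1/2})$ if $|\ddot\phi|\ge x$. An amplitude multiplies these bounds by its maximum plus its variation. The derivatives of our phases, and the amplitudes in this section, are semialgebraic functions of bounded degree of $Y$ (in section IV, of $\lambda$). So their real and imaginary parts have a uniformly bounded number of intervals of monotonicity.

\begin{lemma}\label{losc}
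The integral of $e^{i\phi}du$ over any subarc of the real arc is $O(\rho^{-1/2}+\rho^{-1})$.
\end{lemma}

\textbf{Proof.} Fix a small absolute constant $\varepsilon>0$. Where $c|W|\ge\varepsilon\nu^2$, we have $|\dot\phi|\ge\varepsilon\theta\nu^2$, and the contribution is $O(\rho^{-1})$. Elsewhere $|W|\le\varepsilon X_*(\nu+Y_*)$, since $c^{-1}\le X_*(1+Y_*)/\nu$. By (\ref{real}), $|\delta X|\le3\varepsilon X_*$, and so $XX_*/(1+X^2)\ge\nu^2/2$. If $Y<0$, then (\ref{real}) also gives $|Y|+Y_*\le4\varepsilon\nu$. Hence $|\ddot\phi|\ge\theta\nu^2/4$ by (\ref{dphi}), and this part contributes $O(\rho^{-1/2})$. The lemma is proved.

\smallskip
\textbf{Proof of Theorem \ref{tG}.} 1) By (\ref{rep}),
\begin{equation}
4\pi|G|\le\int_\gamma|du|=\int_{-\pi/2}^{\pi/2}|\cos^2b-c^2|^{-1/2}db\le CL. \label{len}
\end{equation}
If we integrate first in $\sigma_j$ in the definition of $G$, we obtain the one dimensional kernel $\zeta^{|\xi_j|}/(\zeta^{-1}-\zeta)$ with $|\zeta|\le1$. Its central difference has modulus at most $1$, so $|D_jG|\le1$. The multiplier of $D_j$ is $i\partial_j\varphi$, and integration by parts gives $\partial_\lambda D_jG=-\xi_jG$.

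The function $\varphi(\varphi-4)(\varphi-8)$ is a combination of $\sin\sigma_1$ and $\sin\sigma_2$ whose coefficients are trigonometric polynomials. Also $(H_0-\lambda)\partial_\lambda G=G$. Hence $\lambda(\lambda-4)(\lambda-8)\partial_\lambda G$ is a finite combination of translates of $G$ and $\xi_jG$, with coefficients polynomial in $\lambda$. The bound for $\partial_\lambda^jG$ follows by induction.

For each fixed $\xi$ it is known that $G=\ell U+V$, where $U,V$ are analytic at $z=0$ (see \cite[Theorem 1 and Lemmas 3, 4]{IV} or \cite{IJ}). Let $U_j,V_j$ be the Taylor coefficients. The equation for $G$ and the bound for $D_jG$ show that $U_0\in\cE_s$ and $(H_0-\lambda_s)V_0=\delta_0$. For $0<c<1$, formula (\ref{rep}) gives $2\pi G(\lambda,0)=\mathbf K(c)+i\mathbf K(\sqrt{1-c^2})$, where $\mathbf K$ is the complete elliptic integral. Thus $U_0(0)=\dim\cE_s$. Together with the symmetry $\xi_1\leftrightarrow\xi_2$, this identifies $U_0$.

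It remains to control the dependence on $\xi$. Let $\Pi F$ be the $2$-periodic function equal to $F$ on $\{0,1\}^2$. Sum the identity $D_jG'=-\xi_jG$ along a shortest path with steps $\pm2\iota_j$ from $\{0,1\}^2$ to $\xi$. We get $G'=\Pi G'+\cP G$, where the operator $\cP$ does not depend on $\lambda$ and raises the order of polynomial growth by at most $2$. Therefore
$$G'''=\Pi G'''+\cP\Pi G''+\cP^2\Pi G'+\cP^3G=\sum_{i=1}^3a_i(\xi)z^{-i}+O(\jx^6L).$$
Comparison at fixed $\xi$ shows that the last sum is the third derivative of the sum in (\ref{exp}). Three integrations from $z=0$ give the remainder estimate. The bounds for $U_j,V_j$ follow by evaluating (\ref{exp}) at six suitable fixed values of $z$.

2), 3) By (\ref{sym}) we may assume $\lambda<4$. Let $\phi_*(\lambda)$ be the value of $\phi$ at the stationary point $(X_*,Y_*)$. Since $d\lambda=4c(X\,da+Y\,db)$, we have $\partial_\lambda\phi_*=\tau$. Regard $\lambda$, and with it $X_*,Y_*,\phi_*$, as functions of $(a,b)$ near $\gamma$. Put
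$$\psi=\phi-\phi_*,\qquad \cV=W^{-1}(\delta X\,\partial_b-\delta Y\,\partial_a),\qquad \varpi=f_je^{i\psi}\,d\psi/\dot\phi .$$
We have $d\psi=-\theta(\delta X\,da+\delta Y\,db)$. Near $\gamma$, the function $W$ vanishes only at the stationary points, and to first order. The functions $\delta X,\delta Y$ vanish there too. So the field $\cV$ and the form $\varpi$ are holomorphic near $\gamma$. Moreover,
$$\cV\lambda=4c,\qquad \cV\psi=0,\qquad \varpi|_\gamma=f_je^{i\psi}du.$$
By Cartan's formula, $4c\,\partial_\lambda\int_\gamma\varpi$ is the integral of the Lie derivative of $\varpi$ along $\cV$. Indeed, the velocity of the path differs from $\cV/4c$ by a vector tangent to the complex curve, and the boundary terms vanish as $r\to\infty$. Hence
\begin{equation}
4c(\partial_\lambda-i\tau)\nabla^jG=\frac i{4\pi}\int_\gamma(\cV f_j-\Theta f_j)e^{i\phi}du,\qquad \Theta=\cV\dot\phi/\dot\phi. \label{der}
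\end{equation}
Using $\dot\phi=c(nX-mY)$ and then (\ref{curve}), we find
$$\Theta=-1-\frac{Y_*(1+X^2)\delta Y+X_*(1+Y^2)\delta X}{W^2}=\frac{(\delta X)^2+(\delta Y)^2-(\delta p)^2+2p\,\delta X\,\delta Y}{2W^2}.$$
By Lemma \ref{lW}, $|\cV|\le C/\nu$ and $|\Theta|\le C/\nu^2$.

Since $\kappa\asymp c\nu^2$, both terms on the left of (\ref{far}) are integrals of $e^{i\phi}du$ with bounded amplitudes. The bound $CL$ follows from (\ref{len}). For the other bound, Lemma \ref{losc} handles the real arc. On the tails $|du|=dr/(c|Y|)\le dr/\nu$ and $|e^{i\phi}|=e^{-mr}$, so they contribute at most $C/(m\nu)\le C/\rho$.

In (\ref{fard}) we have $\nu\asymp\sqrt\kappa$. On the real arc $|a|+|b|\le C\nu$, so the amplitudes are $O(\nu^j)$. On the tails $|a|+|b|\le C(\nu+r)$, so they are $O((\nu+r)^je^{2r})$. Since $m\ge4$ and $m\nu\ge1/C$, the same estimates gain the factor $\nu^j$. The theorem is proved.

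\smallskip
Near $\lambda=0$ the coefficients in (\ref{exp}) are real and $\im\ell=1/4$ for $\lambda>0$. Polar coordinates give
\begin{equation}
4\im G(\lambda,\xi)=\frac1{2\pi}\int_{|\omega|=1}\frac{e^{i\sigma\xi}\,d\omega}{\cos(\sigma_1/2)\cos(\sigma_2/2)},\qquad 2\sin\frac{\sigma_j}2=\sqrt\lambda\,\omega_j. \label{polar}
\end{equation}
So for $s=0$ the $U_j$ are the Taylor coefficients of (\ref{polar}).

\medskip
\textbf{III. The resolvent of the perturbed operator. }Let $\cH$ and $\cH'$ be the spaces of functions on the support of $q$ with squared norms $\sum|h|^2/|q|$ and $\sum|q||u|^2$. They are dual under $(\cdot,\cdot)$. Elements of $\cH$ are extended by zero, and $\sum\jx^6|h|\le C\|h\|_{\cH}$ by (\ref{q}). A kernel of order $\langle\xi-\eta\rangle^6$ defines a Hilbert--Schmidt operator $\cH\to\cH'$. Thus
$$M(\lambda)=q^{-1}+G(\lambda):\cH\to\cH'$$
is a symmetric Fredholm operator of index zero, and (\ref{exp}) holds in its operator norm. When $M$ is invertible, the resolvent $R=(H-\lambda)^{-1}$ is
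\begin{equation}
R=G-GTG,\qquad T=M^{-1}. \label{RT}
\end{equation}
In this section, statements about $R$ concern its kernel at fixed $\xi,\eta$.

We invert $M$ by Schur's formula. Let $\cN\subset\cH$ have a finite basis $h_i$, and let $\cH_1$ be its orthogonal complement. The \emph{reduced inverse} of a symmetric operator $B:\cH\to\cH'$ sends $y\in\cH'$ to the element $h\in\cH_1$ for which $Bh-y$ annihilates $\cH_1$. It exists if $B$ is Fredholm with kernel $\cN$. If $M$ has a reduced inverse $T_1$, then
\begin{equation}
T=T_1+\sum_{i,j}(\Sigma^{-1})_{ij}\,\tilde h_i\otimes\tilde h_j,\qquad \tilde h_i=h_i-T_1Mh_i,\qquad \Sigma_{ij}=(Mh_i,\tilde h_j), \label{schur}
\end{equation}
provided that the matrix $\Sigma$ is invertible.

\begin{lemma}\label{ldiv}
Let $0<\lambda^0<8$ and $h\in\cH$. Suppose that $\im(Gh,\bar h)\to0$ as $\lambda\to\lambda^0$ along the real axis. Then $h=(H_0-\lambda^0)w$ with $w\in l^1$, and
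\begin{equation}
Gh=w+(\lambda-\lambda^0)Gw. \label{Gw}
\end{equation}
\end{lemma}

\textbf{Proof.} We have $4\pi\im(Gh,\bar h)=\int_{\varphi=\lambda}|\hat h|^2/|\nabla\varphi|$. Hence $\hat h\in C^6$ vanishes on $\{\varphi=\lambda^0\}$. Near each point of this set, $\varphi-\lambda^0$ is a local coordinate or a product of two local coordinates, because $\varphi-4=-4\cos a\cos b$. So $\hat w=\hat h/(\varphi-\lambda^0)\in C^4$ and $w\in l^1$. Formula (\ref{Gw}) follows at once.

\begin{proposition}\label{pint}
Let $\lambda^0\in(0,4)\cup(4,8)$. The space $\ker(H-\lambda^0)$ has a finite, possibly empty, real orthonormal basis $w_i\in l^1$. Let $h_i=(H_0-\lambda^0)w_i$. Then $T$ exists for $\lambda\neq\lambda^0$ close to $\lambda^0$, and
$$T-\frac{\sum h_i\otimes h_i}{\lambda-\lambda^0}\qquad\text{and}\qquad R+\frac{\sum w_i\otimes w_i}{\lambda-\lambda^0}$$
are of class $C^2$ near $\lambda^0$.
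\end{proposition}

\textbf{Proof.} By Lemma \ref{ldiv}, $\cN=\ker M(\lambda^0)$ consists of the functions $h=-qw$ with $w\in l^1$, $Hw=\lambda^0w$. Choose a basis for which the $w_i$ are real and orthonormal. By (\ref{Gw}), $Mh_i=O(\lambda-\lambda^0)$ and $\Sigma_{ij}=(\lambda-\lambda^0)\delta_{ij}+O((\lambda-\lambda^0)^2)$. Since $M\in C^4$, formulas (\ref{schur}) and (\ref{RT}) give both expansions. The limit of $(\lambda^0-\lambda)R$ in the vertical direction is the eigenprojection, so the $w_i$ span the eigenspace. The proposition is proved.

\smallskip
Now fix a threshold and let $M_0=q^{-1}+V_0$. We call $(h,e)\in\cH\times\cE_s$ a \emph{threshold pair} if $U_0h=0$ and $M_0h=e$ on the support of $q$.

\begin{lemma}\label{lpair}
The formulas $h=qu$, $u=e-V_0h$ define a bijection between $\cZ_s$ and the threshold pairs, and $u-e\to0$ at infinity. For $s=1$, formula (\ref{Gw}) holds with $\lambda^0=4$ and $w=V_0h\in l^1$.

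Let $s=0$ and $e=0$. Then $u\in l^2$ if and only if $\nabla\hat h(0)=0$. In this case $u\in l^1$ if and only if the quadratic Taylor term of $\hat h$ at $0$ is a multiple of $|\sigma|^2$.
\end{lemma}

\textbf{Proof.} For any pair, $u=e-V_0h$ satisfies $qu=h$ and $Hu=\lambda_su$.

Let $s=1$. For a pair we have $(Gh,\bar h)\to(V_0h,\bar h)$ and $\im(V_0h,\bar h)=\im(e,\bar h)=0$. Lemma \ref{ldiv} gives $V_0h=w\in l^1$. Conversely, let $u=e-w\in\cZ_1$ with $w\in l^1$. Then $h=qu=(H_0-4)w$, so $U_0h=0$ and $V_0h=w$.

Let $s=0$. For a pair we have $\hat h(0)=0$. So $V_0h$ has the integrable Fourier transform $\hat h/\varphi$ and tends to zero. Conversely, let $u$ be a bounded solution and $h=qu$. Recall that $V_0(\xi)=-\frac1{2\pi}\log\jx+O(1)$ (cf.\ \cite[Lemma 5]{IV}). The harmonic function $u+V_0h$ grows at most logarithmically, so it is constant. Then $V_0h$ is bounded, which forces $\hat h(0)=0$.

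If $e=0$, then $\hat u=-\hat h/\varphi$, and the criterion for $l^2$ is clear. If $u\in l^1$, then $\hat u$ is continuous, so the quadratic term is a multiple of $|\sigma|^2$. Conversely, under this condition the second derivatives of $\hat u$ are $O(|\sigma|^{-1})$ and belong to $L^{3/2}$. Hence $\jx^2u\in l^3$, and $u\in l^1$.

The case $s=2$ follows from (\ref{sym}). The lemma is proved.

\smallskip
Let $P_s$ be the orthogonal projection onto $\ker(H-\lambda_s)$. Below, $N$ denotes a constant which may change from line to line.

\begin{theorem}\label{tR}
The operator $T$ exists for $\lambda\ne\lambda_s$ close to $\lambda_s$. There are a kernel $A_s\ne0$ and a function $\Phi_s(\ell)$, meromorphic at $\ell=\infty$, such that
\begin{align*}
R+P_s/z&=\Phi_s(\ell)+O_2(zL^N),& \Phi_s&=\Phi_s(\infty)-A_s/\ell+O(\ell^{-2})&&\text{for type }0,\\
R+P_s/z&=\Phi_s(\ell)+O_2(zL^N),& \Phi_s&=A_s\ell+O(1)&&\text{for type }1,\\
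R+P_s/z&=\Phi_s(\ell)/z+O_2(L^N),& \Phi_s&=-A_s/\ell+O(\ell^{-2})&&\text{for type }2.
\end{align*}
The projection $1-P_c$ has finite rank, and $H$ has no singular continuous spectrum.
\end{theorem}

\textbf{Remark.} All eight combinations of a threshold and a type occur, as Lemma \ref{lpair} shows. For $q=0$ every threshold has type 1. If $q$ is supported at one point, then $0$ and $8$ have type 0. If $q=\pm4(\delta_0+\delta_{\iota_1})$, then $4$ has type 0. For the lower sign, $0$ has type 2: take $h=\delta_0-\delta_{\iota_1}$ and use $V_0(0)-V_0(\iota_1)=1/4$. For the upper sign, $8$ has type 2. So the decay can be as slow as $1/\log t$ for a nonnegative potential. The possibility of slow decay for such potentials was raised in \cite{IV}.

\smallskip
\textbf{Proof.} By (\ref{sym}) we may take $s=0$ or $1$.

\emph{Step 1. The leading part of $M$.} Let $\cN$ consist of those $h$ for which $(h,0)$ is a threshold pair. Let $\cR\subset\cE_s$ consist of those $e$ which occur in a pair $(h_e,e)$; we take $h_e\in\cH_1$. Both spaces are finite dimensional, and they are invariant under conjugation by Lemma \ref{lpair}. Thus $\cE_s=\cR\oplus\cR^\perp$. We choose the basis of $\cE_s$ compatibly with this splitting.

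The operator $(h,e)\mapsto(M_0h+e,U_0h)$ from $\cH\oplus\cE_s$ to $\cH'\oplus\cE_s$ is symmetric and Fredholm. Its range is the annihilator of its kernel, so it contains $(0,f)$ for all $f\in\cR^\perp$. After subtracting a threshold pair, we obtain $h^f\in\cH_1$ and $\Gamma f\in\cR^\perp$, linear in $f$, such that
$$U_0h^f=f,\qquad M_0h^f=\Gamma f.$$
The operator $M_0+\ell U_0$ maps $h_e$ to $e$ and $h^f$ to $(\ell+\Gamma)f$. For large $|\ell|$ its range therefore contains the restrictions of all elements of $\cE_s$. So its kernel is annihilated by $U_0$ and equals $\cN$. Its reduced inverse $T_0=T_0(\ell)$ satisfies
\begin{equation}
T_0e=h_e\quad(e\in\cR),\qquad T_0e=h^f,\ \ f=(\ell+\Gamma)^{-1}e\quad(e\in\cR^\perp). \label{Te}
\end{equation}
Since $\partial_\ell T_0=-\sum_eT_0e\otimes T_0e$, we obtain
\begin{equation}
T_0=-\ell\sum_{e\in\cR}h_e\otimes h_e+T_b(\ell),\qquad T_1=T_0+O_2(zL^N), \label{T0}
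\end{equation}
where $T_b$ is analytic at $\ell=\infty$. The second formula follows from the Neumann series. Also $T_b=T_0$ on $\cE_s$, because $U_0h_e=0$.

Take a real basis $h_i$ of $\cN$, and put $w_i=V_0h_i$, $y_i=(\ell U_1+V_1)h_i$. Then $Mh_i=zy_i+O_2(z^2L)$ and
\begin{equation}
\Sigma_{ij}=z(y_i,h_j)+z^2\Sigma^{(2)}_{ij}+O_2(z^3L^N),\qquad \Sigma^{(2)}_{ij}=((\ell U_2+V_2)h_i,h_j)-(y_i,T_0y_j). \label{Sig}
\end{equation}
If $w_i,w_j\in l^2$, then for $\im z>0$
\begin{equation}
(Gh_i,h_j)=(w_i,h_j)+z(w_i,w_j)+z^2(Gw_i,w_j). \label{hh}
\end{equation}
Since $zG\to0$ strongly as $z\to0$ vertically, it follows that $(y_i,h_j)=(w_i,w_j)$ in this case.

\emph{Step 2. Type 2.} Here $s=0$. By (\ref{polar}), $(U_1h_i,h_j)=\frac12d_i\cdot d_j$, where $d_i=\sum\xi h_i(\xi)$. Choose the basis in two groups. The first spans the subspace on which $\sum\xi h(\xi)=0$, and its $w_i$ are orthonormal in $l^2$. The second is orthogonal to the first for the form $V_1$, and satisfies $\frac12d_i\cdot d_j=\delta_{ij}$. By Lemma \ref{lpair} the second group is not empty. Then, with a real constant matrix $\Gamma_1$,
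\begin{equation}
\Sigma^{-1}=z^{-1}\big(1\oplus(\ell+\Gamma_1)^{-1}\big)+O_2(L^N),\qquad \tilde h_i=h_i+O_2(zL^N). \label{Sp}
\end{equation}
Substitution into (\ref{schur}) and (\ref{RT}) gives the expansion, with $A_0=\sum w_i\otimes w_i$ over the second group. The same sum over the first group equals $\lim(-zR)=P_0$.

\emph{Step 3. Types 0 and 1.} Now all $w_i\in l^2$, and we take them orthonormal. Put
$$\epsilon_i=U_1h_i,\qquad \Xi_{ij}=(U_2h_i,h_j)-[\epsilon_i,\epsilon_j].$$
We claim that $\epsilon_i\in\cE_s$, and that $\Xi=0$ if and only if all $w_i\in l^1$.

If $s=1$, then $w_i\in l^1$. Formulas (\ref{Gw}), (\ref{hh}) and dominated convergence give $\epsilon_i=U_0w_i$ and $(U_2h_i,h_j)=(U_0w_i,w_j)$. So $\Xi=0$. If $s=0$, let $p_i$ be the quadratic Taylor term of $\hat h_i$. By (\ref{polar}), $\epsilon_i$ is the mean of $p_i$ over the unit circle, and $\Xi$ is the covariance matrix of the $p_i$ there. The claim now follows from Lemma \ref{lpair}.

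Let $G_0=\ell U_0+V_0$ and $Z=1-G_0T_0$. Then
\begin{equation}
\Sigma^{-1}=z^{-1}-\Sigma^{(2)}+O_2(zL^N),\qquad G\tilde h_i=w_i+zZy_i+O_2(z^2L^N). \label{Se}
\end{equation}
Hence $P_s=\sum w_i\otimes w_i$, and the required representation holds with
$$\Phi_s=ZG_0-\sum_i(w_i\otimes Zy_i+Zy_i\otimes w_i)+\sum_{i,j}\Sigma^{(2)}_{ij}w_i\otimes w_j .$$
To find its leading term, we differentiate in $\ell$. With $b_{ie}=[\epsilon_i,e]-(y_i,T_0e)$,
$$\partial_\ell(ZG_0)=\sum_eZe\otimes Ze,\qquad \partial_\ell(Zy_i)=\sum_eb_{ie}Ze,\qquad \partial_\ell\Sigma^{(2)}_{ij}=\Xi_{ij}+\sum_eb_{ie}b_{je}.$$
Therefore
$$\partial_\ell\Phi_s=\sum_eu_e\otimes u_e+\sum_{i,j}\Xi_{ij}w_i\otimes w_j,\qquad u_e=Ze-\sum_ib_{ie}w_i .$$
We compute $u_e$ from (\ref{Te}). For $e\in\cR$,
$$u_e=e-V_0h_e-\sum_i\big([\epsilon_i,e]-(V_1h_i,h_e)\big)w_i .$$
This function does not depend on $\ell$, and $u_e-e\to0$ at infinity. For $e\in\cR^\perp$, we have $u_e=\Psi(\ell+\Gamma)^{-1}e$, where
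$$\Psi f=\Gamma f-V_0h^f-\sum_i\big([\epsilon_i,\Gamma f]-(V_1h_i,h^f)\big)w_i .$$
The map $\Psi$ is injective, since $U_0(H_0-\lambda_s)\Psi f=-f$. Thus
$$\partial_\ell\Phi_s=\Big(\sum_{e\in\cR}u_e\otimes u_e+\sum_{i,j}\Xi_{ij}w_i\otimes w_j\Big)+\ell^{-2}\sum_{e\in\cR^\perp}\Psi e\otimes\Psi e+O(\ell^{-3}).$$
The functions $u_e$ ($e\in\cR$) and $w_i$ are linearly independent. So the expression in parentheses vanishes exactly when $\cR=0$ and $\Xi=0$, that is, for type 0. For type 1 this expression is $A_s$. For type 0, $A_s=\sum_e\Psi e\otimes\Psi e\ne0$.

Finally, by the above and Proposition \ref{pint}, eigenvalues cannot accumulate at any point of $[0,8]$, and those in $[0,8]$ have finite multiplicity. The kernel of $R$ is continuous up to the real axis outside a finite set. This gives the last statement and completes the proof.

\medskip
\textbf{IV. Large time behavior of the solutions. }We begin with the local asymptotics.

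\begin{theorem}\label{tloc}
Let (\ref{q}) hold and let $f$ be real with bounded support. For each fixed $\xi$, as $t\to\infty$,
$$(K(t)f)(\xi)=\sum_{s=0}^2\re\Big\{a_s(t)e^{-ik_st}\big[(A_sf)(\xi)+O(1/\log t)\big]\Big\}.$$
Here $k_0=0$, $k_1=2$, $k_2=\sqrt8$, the $A_s\neq0$ are the kernels of Theorem \ref{tR}, and $a_s(t)$ is given by the table
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&s=0&s=1&s=2\\ \hline
\text{type }0&2\pi/(t\log^2t)&-8\pi i/(t\log^2t)&-8\pi/(t\log^2t)\\
\text{type }1&1/(2\pi t)&i/(2\pi t)&-1/(2\pi t)\\
\text{type }2&2\pi t/\log t&\text{does not occur}&-\sqrt2\,\pi i/\log t
\end{array}$$
\end{theorem}

\textbf{Proof.} We follow the method of \cite{IV}. For $t>0$, in the sense of distributions,
$$K(t)=\frac1{2\pi}\int_{-\infty}^\infty e^{-ikt}R((k+i0)^2)P_c\,dk .$$
Away from $\pm k_s$, the kernel of $RP_c$ is $C^2$ with integrable derivatives, by Proposition \ref{pint}. This part contributes $O(t^{-2})$. The contributions of $k_s$ and $-k_s$ are conjugate.

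Near $k_s$ we use Theorem \ref{tR}. For $s=0$ it applies on both sides of $k=0$, since $\Phi_0$ has real coefficients. We have
$$\ell_s=-c_s\log(k-k_s)+\text{const}+O(k-k_s),\qquad c_0=\frac1{2\pi},\quad c_1=\frac i{4\pi},\quad c_2=-\frac1{4\pi},$$
and the last term can be moved to the remainder. Split the remainder dyadically in $|k-k_s|$, and integrate by parts twice where $|k-k_s|>1/t$. It contributes $O(t^{-2}\log^Nt)$ for types 0, 1, and $O(t^{-1}\log^Nt)$ for type 2.

After a shift, the main terms have the form $k^{-j}F(\log k)$ times a cutoff, with $F$ meromorphic at infinity. For $j=0,1,2$ their transforms $\frac1{2\pi}\int e^{-ikt}(\cdot)\,dk$ are, respectively,
$$-t^{-1}F'(-\log t),\qquad -iF(-\log t),\qquad -tF(-\log t),$$
up to a factor $1+O(1/\log t)$. This is the standard evaluation \cite[Ch.~X]{V}: bend the contour around the negative imaginary axis, put $k=\zeta/t$, and expand $F(\log\zeta-\log t)$ by Taylor's formula. Inserting the leading terms of $\Phi_s$ gives the table. The theorem is proved.

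\smallskip
In the rest of the paper $\|\cdot\|$ is the norm of an operator from $l^1$ to $l^\infty$, that is, the supremum of the modulus of its kernel.

\begin{theorem}\label{tmain}
Let (\ref{q}) hold, let $\mu\ge0$, and let $t\to\infty$.

1) If neither $0$ nor $8$ has type 2, then
$$\|K(t)\|\asymp t^{-2/3},\qquad \big\|e^{-it\sqrt{H+\mu^2}}P_c\big\|\asymp t^{-3/4},\qquad \big\|e^{-itH}P_c\big\|\asymp t^{-2/3}.$$

2) If $0$ has type 2, then $\|K(t)\|\asymp t/\log t$. If $8$ has type 2 and $0$ does not, then
$$0<\limsup_{t\to\infty}\|K(t)\|\log t<\infty.$$
In both cases none of the three norms in 1) is $O(t^{-\delta})$ for any $\delta>0$.
\end{theorem}

The proof rests on three lemmas. Let $g(\lambda)=\lambda$ or $g(\lambda)=\sqrt{\lambda+\mu^2}$. Cover $(0,4)\cup(4,8)$ by intervals $I$ of length $\kappa_I/4$, where $\kappa_I$ is the value of $\kappa$ at the center. We use boundedly many intervals for each dyadic range of $\kappa_I$, and a subordinate partition of unity with $|\chi_I'|\le C/\kappa_I$. Let $I^*$ be the concentric interval of double length. On $I^*$ each of $\kappa,L,\rho,g'$ varies by a bounded factor, so in estimates we treat them as constants. Put
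$$\Omega=\kappa g',\qquad d_I(t)=\Omega\min\big(1,\ |\Omega t|^{-1/2},\ \varepsilon^{-1/3}|\Omega t|^{-5/6}\big),$$
where $\varepsilon=\kappa^2$ if $g=\lambda$, and $\varepsilon=\kappa$ otherwise.

We use two classes of functions of $\lambda$. We write $F\in\cS(x)$ if $|F|+\kappa|F'|\le Cx$ on $I^*$, and $F\in\cS_r(x)$ if $F$ is also real. We write $F\in\cA(x)$ if, on $I$,
$$F(\lambda)=\int_{-\infty}^\infty e^{itg(\lambda)}\check F(t)\,dt,\qquad \int|\check F|\,dt\le Cx,\qquad |\check F(t)|\le Cx\,d_I(t).$$
All constants are independent of $I$ and of the lattice points. Since $d_I$ is even, nonincreasing in $|t|$, and $d_I(t/2)\le2d_I(t)$, convolution shows that
$$\cA(x)\cA(x')\subset\cA(xx').$$
The classes are also invariant under conjugation.

\begin{lemma}\label{lA}
We have $\cS(1)\subset\cA(1)$. If $\rho\ge1$ and $|F|+\kappa|F'-i\tau F|\le C\rho^{-1/2}$ on $I^*$ for some $\xi$, then $F\in\cA(1)$.
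\end{lemma}

\textbf{Proof.} Multiply $F$ by a cutoff in $\cS(1)$ which is supported in $I^*$ and equals $1$ on $I$. Let $\check F$ be the Fourier transform of the product in the variable $g$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
$$\int|\check F|\,dt\le C\|F\|_{L^2(dg)}^{1/2}\|\partial_gF\|_{L^2(dg)}^{1/2}.$$
The right side is bounded in both cases. In the second case this is because $|F|\le C\rho^{-1/2}$ and $|\partial_gF|\le C\rho^{1/2}/\Omega$. Clearly $|\check F|\le C\Omega$, so let $\Lambda=\Omega|t|\ge1$. For $F\in\cS(1)$, integration by parts gives $|\check F|\le C\Omega/\Lambda\le Cd_I$.

In the second case let $\psi'=\tau-tg'$. The hypothesis gives
\begin{equation}
|\check F(t)|\le C\Omega\rho^{-1/2}\sup_{I'\subset I^*}\frac1\kappa\Big|\int_{I'}e^{i\psi}d\lambda\Big|, \label{sup}
\end{equation}
where $I'$ runs over subintervals. Unless $t>0$ and $\rho\asymp\Lambda$, we have $\kappa|\psi'|\ge\Lambda/C$, and again $|\check F|\le C\Omega/\Lambda$.

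So let $t>0$ and $\rho\asymp\Lambda$, that is, $\tau\asymp tg'$. We claim that
\begin{equation}
\operatorname{meas}\{\lambda\in I^*:\ \kappa|\psi'|\le\Lambda\delta\}\le C\kappa\sqrt{\delta/\varepsilon},\qquad\delta>0. \label{sub}
\end{equation}
Granted this, the supremum in (\ref{sup}) is at most $C\min(1,\sqrt{\delta/\varepsilon}+1/(\Lambda\delta))$. The choice $\delta=\varepsilon^{1/3}\Lambda^{-2/3}$ then gives $|\check F|\le Cd_I$.

It is enough to prove (\ref{sub}) for small $\delta$. The function $\tilde y=(4tg')^{-2}$ is a positive multiple of $1-\beta c$, where $\beta=0$ if $g=\lambda$, and $\beta=4/(4+\mu^2)$ otherwise. Substitute $\tilde y$ for $y$ in (\ref{tau}) and subtract the right side. The result is
$$Q(c)=c^2-1+B_1(1-\beta c)+B_2(c^{-1}-\beta)^2,$$
where $B_1,B_2\ge0$ do not depend on $c$. Since $\tilde y\asymp y$,
$$|Q|\asymp(1-c^2)|\tilde y/y-1|\asymp(1-c^2)\kappa|\psi'|/\Lambda .$$
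Moreover,
$$Q''=2+2B_2c^{-4}(3-2\beta c)\ge2+2B_2c^{-4}.$$
Thus the measure in (\ref{sub}) is at most $C\sqrt{(1-c^2)\delta}$. This proves the claim if $g=\lambda$, and also if $|c|$ is bounded away from zero.

It remains to get the bound $C\sqrt{\kappa\delta}$ when $\beta>0$ and $|c|\asymp\kappa$ is small. Fix a small constant $\vartheta>0$. If $B_2\ge\vartheta\kappa^3$, then $Q''\ge1/(C\kappa)$, which suffices. Otherwise
$$Q=-1+B_1(1-\beta c)+O(\kappa),\qquad Q'=-\beta B_1+O(\kappa+\vartheta).$$
If $B_1\le1/2$, the set in (\ref{sub}) is empty for small $\delta$. If $B_1>1/2$, then $|Q'|\ge\beta/4$, and the measure is at most $C\min(\kappa,\delta)\le C\sqrt{\kappa\delta}$. The lemma is proved.

\begin{lemma}\label{ldec}
For all $I$ and $\xi$, $G(\xi)\in\cS(L)+\cA(1)$. For $I$ close to $\lambda_s$ the following statements hold.

a) $G(\xi-\eta)=e_\xi(\eta)+r_\xi(\eta)$, where $e_\xi\in\cE_s$ has coefficients in $\cS(L)$, and $r_\xi(\eta)\in\cA(\langle\eta\rangle)$.

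b) If $(h,e)$ is a real threshold pair, then $(Gh)(\xi)\in\cS_r(1)+\cA(\kappa^{1/2})$.

c) If in addition $e=0$ and $V_0h\in l^2$, then $(Gh)(\xi)\in\cS_r(1)+\cS(\kappa L)+\cA(\kappa)$.
\end{lemma}

\textbf{Proof.} If $\rho\ge1$ on $I^*$, then $G\in\cA(1)$ by (\ref{far}) and Lemma \ref{lA}. If $\rho\le C$, then $G\in\cS(L)$ by (\ref{far}), or by (\ref{exp}) when $\xi=0$. In that case also $D_jG\in\cS(1)$, since $|D_jG|\le1$ and $\kappa|\xi_jG|\le C\rho|G|\le C$. By (\ref{rho}), the values of $1+\rho$ at neighboring points are comparable. Hence $D_jG(\xi)\in\cA(1)$ for all $\xi$.

a) Put $F(\eta)=G(\xi-\eta)$, and let $\Pi F$ be its periodic extension from $\{0,1\}^2$. The value $(F-\Pi F)(\eta)$ is a sum of $O(\langle\eta\rangle)$ central differences, so it is in $\cA(\langle\eta\rangle)$. The values of $(H_0-\lambda_s)F=\delta_\xi+zF$ are in $\cA(1)$. Hence so are those of $(H_0-\lambda_s)\Pi F$. Now $\Pi F\in\cE_0\oplus\cE_1\oplus\cE_2$, so its components outside $\cE_s$ are in $\cA(1)$. Its component in $\cE_s$ is in $\cS(L)+\cA(1)$. This proves a).

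b), c) For $s=1$ both statements follow from (\ref{Gw}), with $w\in l^1$ real. Let $s=0$. We show that
\begin{equation}
\nabla^jG(\xi)\in\cS_r(1)+\cA(\kappa^{j/2}),\qquad j=1,2. \label{nab}
\end{equation}
If $\rho\ge1$ on $I^*$, this follows from (\ref{fard}) and Lemma \ref{lA}. Otherwise $\sqrt\kappa|\xi|\le C$. For bounded $\eta$ the proof of a) then works with $\cS$ in place of $\cA$. Since $\cE_0$ consists of constants, it gives $\nabla^jG\in\cS(1)$. By (\ref{polar}), $\im\nabla^jG\in\cS(\kappa^{j/2})$. So (\ref{nab}) holds.

The moments of $h$ of order less than $j$ vanish, where $j=1$ in b) and $j=2$ in c). Write $\delta_\eta-\delta_0$ as a sum of $O(|\eta|)$ translated first differences of $\delta_0$, and repeat this once if $j=2$. This represents $h$ as a finite sum of terms $\nabla^jh^*$ with real $h^*\in l^1$. Now b) and c) follow from (\ref{nab}). For $s=2$ the same proof applies with $J\nabla^jJ$ in place of $\nabla^j$, by (\ref{sym}). The lemma is proved.

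\begin{lemma}\label{lden}
Uniformly in $\xi,\eta$, we have $\im R(\xi,\eta)\in\cS(L^N)+\cA(1)$, except near a threshold of type 2. Near such a threshold, $\im R(\xi,\eta)\in\cS(\kappa^{-1}L^{-2})+\cA(\kappa^{-1/2})$.
\end{lemma}

\textbf{Proof.} Write $\cB=\cS(L^N)+\cA(1)$. An operator $\cH'\to\cH$ of size $O_2(x)$ has entries in $\cS(x|q(\xi)q(\eta)|^{1/2})$, and similarly for vectors in $\cH$. Since $\sum\jx|q|^{1/2}<\infty$, all lattice sums below converge in our classes.

Only finitely many $I$ lie away from the thresholds. On them $G\in\cA(1)$, and $T$ is $C^2$ apart from the poles in Proposition \ref{pint}. By (\ref{Gw}), each pole adds to $GTG$ a real term $w_i\otimes w_i/(\lambda-\lambda^0)$ and terms in $\cA(1)$. So $\im R\in\cA(1)$.

Let $I$ be close to $\lambda_s$. We first show that $GT_1G\in\cB$, using (\ref{T0}). The remainder there contributes $\cA(\kappa L^N)\subset\cA(1)$. The terms $\ell\,Gh_e\otimes Gh_e$ are in $\cB$ by Lemma \ref{ldec} b). Next,
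$$(GT_bG)(\xi,\eta)=(r_\xi,T_br_\eta)+(GT_be_\eta)(\xi)+(GT_be_\xi)(\eta)-(e_\xi,T_be_\eta).$$
The first term is in $\cA(1)$ and the last is in $\cS(L^2)$. By (\ref{Te}), $T_be_\eta$ is a combination of the $h_e$ with coefficients in $\cS(L)$, and of fixed vectors $h^f$ with coefficients in $\cS(1)$. Here the factor $(\ell+\Gamma)^{-1}$ has cancelled the logarithm. So the two middle terms are in $\cB$, by Lemma \ref{ldec}.

It remains to consider $\sum(\Sigma^{-1})_{ij}G\tilde h_i\otimes G\tilde h_j$. For types 0 and 1 we have $y_i=\ell\epsilon_i+V_1h_i$ with $\epsilon_i\in\cE_s$. Therefore (\ref{Te}) and (\ref{T0}) give, in $\cH$,
$$\tilde h_i=h_i+\sum_{e\in\cR}O_2(zL)\,h_e+O_2(z).$$
By Lemma \ref{ldec}, $G\tilde h_i\in\cS_r(1)+z\cB$. By (\ref{Se}), $(\Sigma^{-1})_{ij}\in z^{-1}\delta_{ij}+\cS(L^N)$. So the sum is a real function plus an element of $\cB$.

For type 2, (\ref{Sp}) and Lemma \ref{ldec} b) give $G\tilde h_i\in\cS_r(1)+\cA(\kappa^{1/2})$. Also $\Sigma^{-1}\in\cS(\kappa^{-1})$ and $\im\Sigma^{-1}\in\cS(\kappa^{-1}L^{-2})$, because $\Gamma_1$ is real and $\im\ell$ is constant. Multiplying these, we obtain the second statement. The lemma is proved.

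\smallskip
\textbf{Proof of Theorem \ref{tmain}.} \emph{Upper bounds.} By Stone's formula,
$$e^{-itg(H)}P_c=\frac1\pi\sum_I\int\chi_Ie^{-itg}\im R\,\frac{dg}{g'},\qquad K(t)=\frac2\pi\sum_I\int\chi_I\sin(tg)\im R\,dg,$$
where $g=\sqrt\lambda$ in the second formula. The integral $\int\chi_Ie^{\pm itg}F\,dg$ is $O(x\,d_I(t))$ for $F\in\cA(x)$, and $O(x\min(\Omega,1/t))$ for $F\in\cS(x)$. The factor $1/g'$ is in $\cS(1)$. Thus the terms $\cS(L^N)$ in Lemma \ref{lden} contribute $O(t^{-1}\log^{N+1}t)$ in total.

For the terms $\cA(1)$ we sum $d_I(t)$ over dyadic values of $\kappa$. There are three cases:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
g=\lambda:&\sum\min(\kappa^{1/2}t^{-1/2},\ \kappa^{-1/2}t^{-5/6})\le Ct^{-2/3};\\
g=\sqrt{\lambda+\mu^2},\ \Omega\asymp\kappa:&\sum\min(\kappa^{1/2}t^{-1/2},\ \kappa^{-1/6}t^{-5/6})\le Ct^{-3/4};\\
g=\sqrt\lambda\text{ near }0,\ \Omega\asymp\sqrt\kappa:&\sum\min(\kappa^{1/4}t^{-1/2},\ \kappa^{-1/4}t^{-5/6})\le Ct^{-2/3}.
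\end{array}$$
For $e^{-it\sqrt H}$ the third sum has the extra factor $1/g'\asymp\sqrt\kappa$, which makes it $O(t^{-5/6})$. This proves the upper bounds in 1).

Let $0$ have type 2. An interval near $0$ with $\kappa\le t^{-2}$ contributes at most $CtL^{-2}$ to $K(t)$, since $|\sin tg|\le Ct\sqrt\kappa$. An interval near $0$ with $\kappa>t^{-2}$ contributes at most $C(\kappa tL^2)^{-1}+C$. The total is $O(t/\log t)$. If $8$ has type 2, an interval near $8$ contributes at most
$$CL^{-2}\min(1,(\kappa t)^{-1})+C\min(\kappa^{1/2},t^{-1/2}),$$
and the total is $O(1/\log t)$.

\emph{Lower bounds.} The lower bounds for $K(t)$ in 2) follow from Theorem \ref{tloc}. Near a threshold of type 2, Step 2 of the proof of Theorem \ref{tR} gives $\im R(\xi,\xi)\asymp\kappa^{-1}L^{-2}$ for some $\xi$. So the continuous spectral measure of $\delta_\xi$ gives mass $\asymp1/|\log x|$ to the $x$-neighborhood of the threshold, also in the variable $g$. A measure whose Fourier transform decays like a power is H\"older continuous. This proves the last statement of 2).

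For continuous $F$, the operator $F(H)P_c-F(H_0)$ is compact in $l^2$. Translating both arguments of the kernel to infinity, we get $\|F(H)P_c\|\ge\|F(H_0)\|$. So it suffices to check the lower bounds in 1) for $q=0$, where the following standard test applies.

Let $\hat f$ be a nonnegative bump function rescaled to a small box, multiplied by an exponential with a real linear phase. Then $\|f\|_{l^1}\le C$, so $|\int F(\varphi)\hat f\,d\sigma|\le C\|F(H_0)\|$. With a small fixed $\delta>0$, take the boxes
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
|a-\pi/2|\le\delta t^{-1/3},\quad|b|\le\delta t^{-1/3}&\text{for }e^{-itH_0},\\
|a-\pi/2|\le\delta t^{-1/2},\quad|b|\le\delta t^{-1/4}&\text{for }e^{-it\sqrt{H_0+\mu^2}},\\
\delta t^{-1/3}\le\sigma_1\le2\delta t^{-1/3},\quad|\sigma_2|\le\delta t^{-2/3}&\text{for }K(t).
\end{array}$$
On each box $tg(\varphi)$ is an affine function up to $O(\delta)$, and we choose the linear phase to cancel it. In the first two cases the integral is comparable to the area of the box, which is $\asymp t^{-2/3}$ and $\asymp t^{-3/4}$. In the third case the area is $\asymp t^{-1}$ and $\varphi^{-1/2}\asymp t^{1/3}$. One exponential in the sine then gives a term $\asymp t^{-2/3}$. The other gives $O(t^{-4/3})$, after an integration by parts in $\sigma_1$. The theorem is proved.

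\begin{thebibliography}{99}

\bibitem{BGD} D. Boll\'e, F. Gesztesy, C. Danneels, Threshold scattering in two dimensions, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 48 (1988).

\bibitem{BG} V. Borovyk, M. Goldberg, The Klein--Gordon equation on $Z^2$ and the quantum harmonic lattice, J. Math. Pures Appl. 107 (2017); arXiv:1304.6353.

\bibitem{CHY} Y. Chen, S. Huang, X. Yao, Resolvent expansions at all spectral thresholds for three-dimensional discrete Schr\"odinger operators, arXiv:2610.19845.

\bibitem{CI} J.-C. Cuenin, I. Ikromov, Sharp time decay estimates for the discrete Klein--Gordon equation, Nonlinearity 34 (2021).

\bibitem{EKT} I. Egorova, E. Kopylova, G. Teschl, Dispersion estimates for one-dimensional discrete Schr\"odinger and wave equations, J. Spectr. Theory 5 (2015), 663--696.

\bibitem{EG} M. B. Erdo\u gan, W. R. Green, Dispersive estimates for Schr\"odinger operators in dimension two with obstructions at zero energy, Trans. Amer. Math. Soc. 365 (2013).

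\bibitem{IV} H. Islami, B. Vainberg, Large time behavior of the solutions to the difference wave operators, arXiv:math/0503128.

\bibitem{IJ} K. Ito, A. Jensen, Branching form of the resolvent at thresholds for multi-dimensional discrete Laplacians, J. Funct. Anal. 277 (2019), 965--993.

\bibitem{JN} A. Jensen, G. Nenciu, A unified approach to resolvent expansions at thresholds, Rev. Math. Phys. 13 (2001).

\bibitem{KKV} A. Komech, E. Kopylova, B. Vainberg, On dispersive properties of discrete 2D Schr\"odinger and Klein--Gordon equations, J. Funct. Anal. 254 (2008).

\bibitem{NT} Y. Nomura, K. Taira, Some properties of threshold eigenstates and resonant states of discrete Schr\"odinger operators, arXiv:1909.10014.

\bibitem{Sg} W. Schlag, Dispersive estimates for Schr\"odinger operators in dimension two, Comm. Math. Phys. 257 (2005).

\bibitem{Sz} P. Schultz, The wave equation on the lattice in two and three dimensions, Comm. Pure Appl. Math. 51 (1998).

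\bibitem{SK} A. Stefanov, P. Kevrekidis, Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations, Nonlinearity 18 (2005).

\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.

\bibitem{V} B. Vainberg, Asymptotic Methods in Equations of Mathematical Physics, Gordon and Breach, 1989.

\end{thebibliography}

\end{document}
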